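# Atomic expressions for core double cosets, from the exchange condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Ko, Libedinsky and Patimo proved that every core parabolic double coset in a Coxeter group has a reduced atomic expression. We give a short proof whose only input is the exchange condition. A core coset is a set that is both a left and a right parabolic coset. Translating this set by a suitable longest element gives another such set, nearer to the identity, and splits off one atom.

## 1. The theorem

Let $(W,S)$ be any Coxeter system, with length function $\ell$. Put
$$D(x)=\{s\in S:\ell(sx)<\ell(x)\}.$$
We write $x=a\cdot b$ to mean that $x=ab$ and $\ell(x)=\ell(a)+\ell(b)$. In that case $D(a)\subseteq D(x)$, by the triangle inequality.

A subset $I\subseteq S$ is *finitary* if $W_I=\langle I\rangle$ is finite. Then $w_I$ denotes the longest element of $W_I$, and $\ell(I)=\ell(w_I)$. We write $\overline p$ and $\underline p$ for the longest and shortest elements of a finite parabolic coset or double coset $p$. For double cosets these are the Bruhat maximum and minimum used in [EKLP].

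We recall the definitions from [EKLP]. Let $I,J$ be finitary and let $p\in W_I\backslash W/W_J$. An *expression* is a sequence of finitary subsets
$$[\,I=I_0\subseteq K_1\supseteq I_1\subseteq\dots\subseteq K_m\supseteq I_m=J\,].$$
It is a *reduced expression for $p$* if
$$\overline p=(w_{K_1}w_{I_1})\cdots(w_{K_m}w_{I_m})\,w_J,
\qquad
\ell(\overline p)=\sum_{i=1}^m\bigl(\ell(K_i)-\ell(I_i)\bigr)+\ell(J).\tag{1}$$
Cancelling $w_{I_m}w_J=1$ gives the formulas in [EKLP]. The form (1) also covers $m=0$, the empty expression $[I]$ for the identity coset $W_I$.

Let $M=I\sqcup\{s\}$ be finitary and put $I'=w_MIw_M$. The double coset $W_Iw_MW_{I'}$ is called *atomic*. It has the reduced expression $[I\subset M\supset I']$. An expression is *atomic* if it is a concatenation of steps of this form.

Finally, $p$ is a *core coset* if $I=\underline p\,J\,\underline p^{-1}$. This gives $p=W_I\,\underline p=\underline p\,W_J$, which is the only property of core cosets that we use.

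**Theorem** ([EKLP, Theorem 1.8 and Corollary 2.17]). *Let $I,J$ be finitary, and suppose that*
$$p=W_Iw=wW_J\quad\text{for some }w\in W.\tag{2}$$
*Then the double coset $p$ has a reduced atomic expression. In particular, every core coset has one.*

If (2) holds, it holds for every $w\in p$.

## 2. Earlier proofs, and what is new

**The proof in [EKLP]** rests on the theory of singular expressions of Elias and Ko [EK]. It uses:

- their criteria for adding or removing a generator at an end of a reduced expression;
- the monotonicity of redundancy along a reduced expression;
- the reversal of reduced expressions;
- Howlett's theorem on double cosets.

**The classical proof** is shorter. In terms of minimal representatives, the theorem is the finitary case of a factorization theorem from the study of normalizers of parabolic subgroups. That study goes back to Lusztig [Lu] and Howlett [Ho]. The factorization for arbitrary Coxeter groups is due to Deodhar [De, Proposition 5.5]; see also Brink and Howlett [BH, §2]. These two treatments use root systems. Geck and Pfeiffer [GP, §2.3] treat finite groups using distinguished coset representatives, and Garside theory has an analogue for ribbons [Go].

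The dictionary between this factorization and atomic expressions is given by Garnier, Heng, Licata and Yacobi [GHLY]. The factorization also appears within the theories of Tits cone intersections [IW, GHLY] and of root systems of groupoids [DG].

The simplest earlier route I know is the classical induction on the element $y=\underline p$. Its hypotheses are that $y^{-1}Iy=J$ and that $y$ is minimal in $W_Iy$. One chooses $s\in D(y)$, puts $M=I\cup\{s\}$, and proceeds as follows.

1. Show that $M$ is finitary and that $\nu=w_Iw_M$ is a prefix of $y$. One either compares inversion sets, or examines the descents of $w_Iy$ and then cancels $w_I$.
2. Compute the length of $\nu$ and its action on the simple roots or reflections of $I$.
3. Check that $\nu^{-1}y$ satisfies both hypotheses, and apply induction.
4. Convert the resulting factorization of $\underline p$ into the statement (1) about $\overline p$.

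**What is new** is a proof that inducts on the *set* $p$, through the translation $p\mapsto w_Mp$. Of the four steps, it keeps the descent argument in step 1. The cancellation and steps 2 and 4 are not needed. Step 3 becomes the identity $w_MW_I=W_{I'}w_M$, which holds by the definition of $I'$.

The prerequisites shrink as well. We use no roots, inversion sets, Bruhat order or structure theory of double cosets. We do not assume the parabolic factorization $W=W^IW_I$. Every length identity comes from one lemma, which we prove with one application of the exchange condition in an induction.

The choice of $M$ is the classical one, and the resulting algorithm is that of [EKLP]. The lemma and its proof are standard [AB, §2.3]. Description (2) of core cosets appears in [Ko, Definition 1.1] and [GHLY], and geometrically the translation is the wall crossing of [IW]. The contribution is therefore a shorter justification of a known recursion. The saving is large compared with [EKLP] and more modest compared with the classical proof.

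## 3. The proof

We assume only the following basic property of Coxeter systems [BB, Theorem 1.5.1].

**Exchange condition.** *If $s\in S$ and $\ell(sx)\le\ell(x)$, then from any reduced word for $x$ one can delete a letter to obtain a word for $sx$.* In particular, $s\in D(x)$.

**Lemma.** *If $M\subseteq D(x)$ is finite, then $W_M$ is finite and*
$$\ell(ux)=\ell(x)-\ell(u)\qquad\text{for all }u\in W_M.$$

*Proof.* Let $s_1\cdots s_k$ be a word in $M$ that is shortest among words in $M$ with the same product. We claim that it begins a reduced word for $x$.

This is clear for $k=0$. For $k>0$, induction gives a reduced word for $x$ beginning with $s_2\cdots s_k$. Delete a letter to obtain a word for $s_1x$. The deleted letter is not among $s_2,\dots,s_k$, since otherwise $s_1\cdots s_k$ would equal a shorter word in $M$. Putting $s_1$ in front proves the claim.

Apply the claim to a word for $u^{-1}$. We get $\ell(u)=k\le\ell(x)$ and $\ell(ux)=\ell(x)-k$. The bound on $k$ shows that $W_M$ is finite. ∎

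Let $M$ be finitary and let $c=W_Mw$. A longest element $x$ of $c$ satisfies $M\subseteq D(x)$. Conversely, if $x\in c$ satisfies $M\subseteq D(x)$, the Lemma shows that $x$ is the unique longest element of $c$ and that $w_Mx$ is the unique shortest. Taking inverses gives the same on the other side. Thus
$$\overline c=w_M\cdot\underline c\quad\text{if }c=W_Mw,
\qquad\qquad
\overline c=\underline c\cdot w_M\quad\text{if }c=wW_M.\tag{3}$$

**Proof of the Theorem.** We use induction on $\ell(\underline p)$. If $\underline p=1$, then $W_I=p=W_J$. So $I=J$, and the empty expression works.

Otherwise choose $s\in D(\underline p)$. Then $s\notin I$, because $\underline p$ is shortest in $p=W_I\,\underline p$. By (3) we have
$$\overline p=w_I\cdot\underline p=\underline p\cdot w_J,$$
so $D(\overline p)$ contains $M=I\sqcup\{s\}$. By the Lemma, $M$ is finitary and $\overline p=w_M\cdot z$, where $z$ is the shortest element of $W_M\,\overline p=W_Mp$.

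Put $I'=w_MIw_M$ and translate $p$:
$$q:=w_Mp=W_{I'}z=zW_J .$$
So $q$ again has the form (2). Since $z\in q\subseteq W_Mp$, we have $\underline q=z$, and (3) gives $\overline q=w_{I'}\cdot z$. Eliminating $z$ yields
$$\overline p=(w_Mw_{I'})\,\overline q,
\qquad
\ell(\overline p)=\ell(M)-\ell(I')+\ell(\overline q).\tag{4}$$

Since $\ell(z)\le\ell(s\underline p)<\ell(\underline p)$, induction gives a reduced atomic expression for $q$. Put the atomic step $[I\subset M\supset I']$ in front of it. By (4), the result satisfies (1). ∎

**Example** ([EKLP, Example 2.8]). In $S_4$, with permutations in one-line notation, take $I=\{s_1\}$, $J=\{s_3\}$ and $p=\{3412,3421\}$. The proof performs two translations:
$$\{3412,3421\}\xrightarrow{\ w_{\{s_1,s_2\}}\ }\{1432,1423\}\xrightarrow{\ w_{\{s_2,s_3\}}\ }\{1234,1243\}=W_J .$$
They give the expression $[\{s_1\}\subset\{s_1,s_2\}\supset\{s_2\}\subset\{s_2,s_3\}\supset\{s_3\}]$.

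## 4. Complements

### 4.1. The facts presupposed by the definitions

Sections 1 and 3 take four familiar facts about a finitary $M$ for granted: $W_M\cap S=M$, the element $w_M$ is unique, $w_M^2=1$, and $w_MMw_M=M$. None is used in the statement or proof of the Lemma, and all follow from it.

Indeed, let $x$ be any longest element of $W_M$, so that $M\subseteq D(x)$.

- The proof of the Lemma shows that each element of $W_M$ has a reduced word in $M$. Hence $W_M\cap S=M$.
- If $x'$ is any longest element of $W_M$, then $\ell(x'x)=0$. Hence $x^2=1$ and $x'=x$.
- For $s\in M$ we have $\ell(xs)=\ell(sx)=\ell(x)-1$. So $\ell(xsx)=\ell(x)-\ell(xs)=1$, and $xsx\in W_M\cap S=M$.

We also have $D(w_M)=M$. For if $s\in D(w_M)$, the exchange condition applied to a reduced word in $M$ gives $sw_M\in W_M$, so $s\in M$.

### 4.2. The refinements in [EKLP]

The identities $\overline p=w_M\cdot(w_{I'}\overline q)$ and (4) say that $p$ is the reduced composition of an atomic coset with $q$. This is the splitting in [EKLP, Theorem 2.16].

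The coset $q$ is core in the original sense, because (2) implies the core condition. To see this, let $p$ satisfy (2). For $r\in I$, the element $v=\overline p^{-1}r\,\overline p$ lies in $W_J$. The right-handed Lemma gives $\ell(v)=\ell(\overline p)-\ell(r\overline p)=1$, so $v\in J$. By symmetry $I=\overline pJ\overline p^{-1}$, and this equals $\underline pJ\underline p^{-1}$ by (3).

The algorithm in [EKLP, §2.5] chooses $s$ in $D(\overline p)\setminus I$. This set equals $D(\underline p)$. We proved one inclusion in Section 3. For the other, let $s\in D(\overline p)\setminus I$. The Lemma gives
$$\ell(s\underline p)=\ell(\overline p)-\ell(sw_I)<\ell(\overline p)-\ell(w_I)=\ell(\underline p).$$

Finally, [EKLP, Theorem 2.16] includes two uniqueness statements, obtained there from [EK]. They are not needed for the Theorem, but they too follow from the Lemma.

**Proposition.** *Up to consecutive repetitions of a subset, $[I]$ is the only reduced expression for the identity coset $W_I$, and $[I\subset M\supset J]$ is the only reduced expression for an atomic coset $W_Iw_MW_J$.*

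*Proof.* Both kinds of coset satisfy (2). Take a reduced expression for such a coset $p$. For finitary $L\subseteq K$, the Lemma gives
$$\ell(w_Lw_K)=\ell(w_Kw_L)=\ell(K)-\ell(L).$$
So lengths add in the product (1). If $m\ge1$, they also add in its regrouping
$$\overline p=w_{K_1}(w_{I_1}w_{K_2})\cdots(w_{I_{m-1}}w_{K_m}),\tag{5}$$
and hence $K_1\subseteq D(\overline p)$.

Suppose that $K_1=I$. Removing the first factor $w_{K_1}w_{I_1}$ from (1) leaves an element $x\in W_I\,\overline p=p$ of the form $a\cdot w_J$. By the right-handed Lemma, $x$ is the longest element of $xW_J=p$. So the removed factor is $1$, and $I_1=I$. The first step is then a repetition and can be dropped. We may therefore assume that $m=0$ or $I\subsetneq K_1\subseteq D(\overline p)$.

For the identity coset, $D(\overline p)=I$, so $m=0$.

For the atomic coset, $\overline p=w_M\ne w_J$, so $m\ge1$ and $K_1=M$. All later factors in (5) then have length zero, so $I_i=K_{i+1}$ for $1\le i<m$. Thus the sequence decreases weakly from $K_1=M$ to $J$, and these two sets differ by one element. ∎
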